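\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Ah}{A^{\rm hom}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Homogenization of the compressible Navier--Stokes equations\\ with random viscosity}
\author{Claude}
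\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the three-dimensional isentropic Navier--Stokes equations with a rapidly oscillating viscosity tensor. If the viscosity is a stationary random field that is mixing in space and time, then almost surely every family of finite energy weak solutions has a subsequence converging to a weak solution of the same equations with a constant, deterministic viscosity. The densities converge strongly. The result is global in time and holds for large data, for all adiabatic exponents $\gamma>3/2$, and for arbitrary contrast and anisotropy. For time-independent mixing fields it holds whenever the limit flow has no zone of rest. A counterexample shows that it fails for periodic viscosities.
\end{abstract}

{\small {\bf Key words.} Stochastic homogenization; compressible Navier--Stokes equations; weak solutions; effective viscosity; density oscillations; mixing.}

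\section{Introduction}

The viscosity of a fluid depends on quantities, such as temperature or the intensity of unresolved eddies, that often fluctuate on scales far below those of the flow. For an incompressible fluid these fluctuations can be replaced by a constant effective viscosity. For a compressible fluid there is an obstruction. An oscillating viscosity produces oscillations of order one in the divergence of the velocity. These act on the density through the continuity equation, and the pressure is a nonlinear function of the density. As far as we know, it has been an open question whether an effective viscosity describes global weak solutions in more than one space dimension.

We answer this question for a viscosity tensor $A(t/\ve,x/\ve)$. The answer depends on the mixing properties of $A$. It is positive for stationary fields that are mixing in space and time, for all $\gamma>3/2$ and without any smallness or smoothness assumption (Theorem~\ref{th:main}). It is negative for periodic fields, even for smooth solutions (Theorem~\ref{th:periodic}). For mixing fields that do not depend on time we prove convergence under one condition: the limit velocity is nonzero almost everywhere outside the vacuum. We do not know whether this condition can be removed.

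The main difficulty is the strong convergence of the density. The classical proof rests on the effective viscous flux, and this quantity is not available when the viscosity oscillates. We use instead the positivity of the map that sends a pressure fluctuation to the expansion rate it produces. To exploit it, the momentum equation has to be tested with solutions of an elliptic system with coefficients $A(t/\ve,x/\ve)$. Such functions may vary too fast in time for inertia to be negligible, because short waves of the density can combine with short waves of the viscosity into long, rapidly vibrating ones. We show that mixing along particle paths excludes this. We then construct a Hilbert space of oscillating sequences that contains the pressure fluctuation, is invariant under the elliptic problem, and on which inertia vanishes.

Global weak solutions for constant isotropic viscosity were constructed by Lions \cite{Lions} and, for $\gamma>3/2$, by Feireisl, Novotn\'y and Petzeltov\'a \cite{F01,FNP}. Variable isotropic viscosities were treated in \cite{F04} by a commutator estimate, which needs a bound on the gradient of the coefficients. Bresch and Jabin \cite{BJ} allowed a small anisotropy for large $\gamma$. Bresch and Burtea considered anisotropic tensors in the quasi-stationary Stokes system \cite{BB20} and in stationary flows \cite{BB21}. We use Feireisl's theorem on the oscillation defect measure, and our bound for the variance of the pressure is a variant of his estimate of that measure. From \cite{BB20} we take the idea of deriving a transport inequality for the defect of the pressure and raising this defect to the power $1/\gamma$.

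Homogenization of incompressible flows with oscillating viscosity is classical, see e.g.\ \cite{BLP,GS}. For compressible fluids, oscillating material properties and data were studied in one dimension in \cite{AZ,BH,Serre}. In several dimensions, oscillating initial densities were considered in \cite{Hillairet} and perforated domains in \cite{HKS,Masmoudi}, in each case with constant viscosity. We describe the medium by an algebra with mean value \cite{JKO,ZK}. Our use of zero-order multipliers on oscillating sequences is close in spirit to H-measures \cite{Tartar}.

Section~\ref{s:model} contains the model and the assumptions, and Section~\ref{s:apriori} the a priori estimates and first convergence results. The spaces of oscillating sequences are introduced in Section~\ref{s:spaces}. In Section~\ref{s:decor} we show that the density decorrelates from the viscosity, and in Section~\ref{s:strong} that it converges strongly. The homogenization theorem is stated and proved in Section~\ref{s:macro}. The periodic counterexample is given in Section~\ref{s:periodic}.

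\section{Microscopic model}\label{s:model}

Let $\Omega\subset\R^3$ be either a bounded Lipschitz domain, with the no-slip condition on $\partial\Omega$, or the unit cube, with periodic conditions. Accordingly, $V$ denotes $H^1_0(\Omega)^3$ or $H^1_{\rm per}(\Omega)^3$, and densities and velocities are extended to $\R^3$ by zero or by periodicity. We fix $T>0$ and put $Q=(0,T)\times\Omega$. The symmetric gradient is denoted by $e(u)$. For a function $g(s,y)$ on $\R\times\R^3$ we write $g^\ve(t,x)=g(t/\ve,x/\ve)$.

The density $\rho^\ve$ and the velocity $u^\ve$ satisfy
\begin{equation}\label{eq:NS}
\begin{aligned}
&\partial_t\rho^\ve+\dv(\rho^\ve u^\ve)=0 &&\text{in }Q,\\
&\partial_t(\rho^\ve u^\ve)+\dv(\rho^\ve u^\ve\otimes u^\ve)+\nabla p(\rho^\ve)=\dv\big(A^\ve e(u^\ve)\big)+\rho^\ve f^\ve &&\text{in }Q,\\
&\rho^\ve(0)=\rho_0^\ve,\qquad (\rho^\ve u^\ve)(0)=\sqrt{\rho_0^\ve}\,v_0^\ve &&\text{in }\Omega,
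\end{aligned}
\end{equation}
where $p(\rho)=\rho^\gamma$. We make the following assumptions.

\begin{itemize}
\item[\bf A1.] $A(s,y)$ is a measurable field of symmetric linear operators on symmetric $3\times3$ matrices, and $\alpha|E|^2\le A(s,y)E:E\le\alpha^{-1}|E|^2$ for some $\alpha>0$.
\item[\bf A2.] There is a uniformly closed, translation invariant algebra $\cA$ of bounded uniformly continuous real functions on $\R^4$, containing the constants, with two properties. For each $g\in\cA$ the functions $g^\ve$ converge weakly-$*$ in $L^\infty(\R^4)$ to a constant $\mean g$. There are uniformly bounded fields $A_j$ with entries in $\cA$ such that
$$\lim_{j\to\infty}\limsup_{\ve\to0}\|A^\ve-A_j^\ve\|_{L^2(Q)}=0.$$
\item[\bf A3.] For each $g\in\cA$ the covariance $c_g(s,y)=\mean{g(\cdot+s,\cdot+y)\,g}-\mean g^2$ satisfies $c_g(0,y)\to0$ as $|y|\to\infty$.
\item[\bf A4.] $\gamma>3/2$; $\ 0\le\rho_0^\ve\to\rho_0\not\equiv0$ in $L^\gamma(\Omega)$; $\ v_0^\ve\to v_0$ in $L^2(\Omega)^3$; $\ f^\ve\rightharpoonup f$ weakly-$*$ in $L^\infty(Q)^3$.
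\end{itemize}

\begin{definition}
A velocity $v\in\R^3$ is non-resonant if $c_g(s,sv)\to0$ as $s\to\infty$ for every $g\in\cA$.
\end{definition}

\begin{remark}\label{rem:random}
Let $(T_z)_{z\in\R^4}$ be a jointly measurable, measure preserving action on a probability space, and let $A(z,\omega)=\mathbf A(T_z\omega)$ satisfy {\bf A1} with a deterministic $\alpha$. Consider two cases.
\begin{itemize}
\item[(a)] The action is mixing: $\Cov(X\circ T_z,Y)\to0$ as $|z|\to\infty$ for all $X,Y\in L^2$.
\item[(b)] $T_{(s,y)}$ does not depend on $s$ and is mixing in $y$.
\end{itemize}
In both cases almost every realization satisfies {\bf A2} and {\bf A3}. In case (a) every velocity is non-resonant, and in case (b) every $v\ne0$ is non-resonant. This is proved in the Appendix. Stationary fields with a finite range of dependence are examples.
\end{remark}

\begin{definition}\label{def:weak}
A pair $(\rho^\ve,u^\ve)$ with $0\le\rho^\ve\in C_w([0,T];L^\gamma(\Omega))$, $u^\ve\in L^2(0,T;V)$ and $\sqrt{\rho^\ve}u^\ve\in L^\infty(0,T;L^2(\Omega))$ is a finite energy weak solution of \eqref{eq:NS} if

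(i) the momentum equation, with its initial condition, holds in the sense of distributions;

(ii) for every $b\in C^1[0,\infty)$ whose derivative is constant for large arguments,
\begin{equation}\label{eq:ren}
\partial_tb(\rho^\ve)+\dv\big(b(\rho^\ve)u^\ve\big)+\big(\rho^\ve b'(\rho^\ve)-b(\rho^\ve)\big)\dv u^\ve=0
\end{equation}
in the sense of distributions on $[0,T)\times\R^3$, with initial value $b(\rho^\ve_0)$;

(iii) with $P(\rho)=\rho^\gamma/(\gamma-1)$, for a.e.\ $t\in(0,T)$,
\begin{equation}\label{eq:energy}
\int_\Omega\Big(\frac{\rho^\ve|u^\ve|^2}2+P(\rho^\ve)\Big)(t)+\int_0^t\!\!\int_\Omega A^\ve e(u^\ve):e(u^\ve)
\le\int_\Omega\Big(\frac{|v_0^\ve|^2}2+P(\rho^\ve_0)\Big)+\int_0^t\!\!\int_\Omega\rho^\ve f^\ve\cdot u^\ve .
\end{equation}
\end{definition}

For smooth isotropic coefficients such solutions are obtained by the method of \cite{FNP,F04}. We do not use this. All statements below concern an arbitrary family of solutions in the sense of Definition~\ref{def:weak}.

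\section{A priori estimates and convergence results}\label{s:apriori}

\begin{lemma}\label{l:apriori}
Under {\bf A1} and {\bf A4} the following sequences are bounded:
\begin{gather*}
\rho^\ve\ \text{ in }L^\infty(0,T;L^\gamma(\Omega)),\qquad u^\ve\ \text{ in }L^2(0,T;V),\\
\sqrt{\rho^\ve}u^\ve\ \text{ in }L^\infty(0,T;L^2(\Omega)),\qquad \rho^\ve u^\ve\ \text{ in }L^\infty(0,T;L^{2\gamma/(\gamma+1)}(\Omega)).
\end{gather*}
For some $q>1$, $p(\rho^\ve)$ is bounded in $L^q((0,T)\times\Omega')$ for every $\Omega'\Subset\Omega$, and for $\Omega'=\Omega$ in the periodic case. Along a subsequence,
\begin{equation}\label{eq:conv}
\begin{aligned}
&\rho^\ve\to\rho\ \text{ in }C_w([0,T];L^\gamma(\Omega)),\qquad u^\ve\rightharpoonup u\ \text{ in }L^2(0,T;V),\\
&\rho^\ve u^\ve\rightharpoonup\rho u,\quad \rho^\ve u^\ve\otimes u^\ve\rightharpoonup\rho u\otimes u\ \text{ in }L^m(Q),\qquad A^\ve e(u^\ve)\rightharpoonup S\ \text{ in }L^2(Q),
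\end{aligned}
\end{equation}
where $m=6\gamma/(4\gamma+3)>1$. Moreover,
\begin{equation}\label{eq:strongu}
\int_Q\rho^\ve|u^\ve-v|^2\to\int_Q\rho|u-v|^2\qquad\text{for every }v\in L^2(0,T;L^6(\Omega))^3 .
\end{equation}
\end{lemma}

\begin{proof}
The bounds and \eqref{eq:conv} are the first part of the standard compactness theory, see \cite{FNP} or \cite[Chapter~7]{NS}. The proofs apply without change: the form of the viscous stress is used only to bound $e(u^\ve)$ in $L^2(Q)$ from \eqref{eq:energy}, and afterwards the stress enters only as a term bounded in $L^2(Q)$. To obtain \eqref{eq:strongu}, expand the square and use $\gamma>3/2$ and $2\gamma/(\gamma+1)>6/5$.
\end{proof}

We may assume that this subsequence of $\rho^\ve$ generates a Young measure $\nu_{t,x}$ on $[0,\infty)$. We write $\bar b=\int b\,d\nu_{t,x}$. In Sections~\ref{s:apriori}--\ref{s:macro}, $\Var$ and $\Cov$ refer to $\nu_{t,x}$.

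To avoid further extractions we fix a free ultrafilter on the indices of the subsequence, and take all limits $\ve\to0$ along it. Then every bounded numerical sequence converges, every bounded sequence in $L^2$ or $L^\infty$ has a weak or weak-$*$ limit, and ordinary limits are unchanged.

We call vector fields $\varphi^\ve$ a \emph{test sequence} if they are supported in a fixed compact subset of $Q$, are bounded in the space-time Sobolev space $W^{1,r}(Q)$ for each $r<\infty$, and tend to zero uniformly. Such sequences do not see the inertia.

\begin{lemma}\label{l:equil}
For every test sequence,
$$\lim_{\ve\to0}\int_Q\big(A^\ve e(u^\ve)-p(\rho^\ve)I\big):e(\varphi^\ve)=0 .$$
\end{lemma}

\begin{proof}
By Lemma~\ref{l:apriori} and density, $\varphi^\ve$ is admissible in the momentum equation. With $D_t=\partial_t+u^\ve\cdot\nabla$, the integral equals $\int_Q\rho^\ve u^\ve\cdot D_t\varphi^\ve+o(1)$. Let $v$ be a smooth field. The continuity equation tested with $v\cdot\varphi^\ve$ gives
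$$\int_Q\rho^\ve v\cdot D_t\varphi^\ve=-\int_Q\rho^\ve\varphi^\ve\cdot D_tv\to0 .$$
Put $h^\ve=\rho^\ve|u^\ve-v|(1+|u^\ve|)$ and fix $1<s<m$. Then
$$\Big|\int_Q\rho^\ve(u^\ve-v)\cdot D_t\varphi^\ve\Big|\le C\|h^\ve\|_{L^s(Q)} .$$
The functions $h^\ve$ are bounded in $L^m(Q)$, uniformly for $v$ in bounded subsets of $L^2(0,T;L^6)$. By \eqref{eq:strongu}, $\lim\|h^\ve\|_{L^1(Q)}^2\le C\int_Q\rho|u-v|^2$. It remains to interpolate and to let $v\to u$ in $L^2(0,T;L^6)$.
\end{proof}

\section{Spaces of oscillating sequences}\label{s:spaces}

Let $\cH$ be the space of bounded sequences $G=(G^\ve)$ in $L^2(\R^4)$ with the scalar product
$$(G,H)=\lim_{\ve\to0}\int G^\ve H^\ve,$$
where sequences at distance zero are identified. This is a Hilbert space, the ultrapower of $L^2(\R^4)$. Its norm is $\|\cdot\|$, and $\bar G$ is the weak limit of $G^\ve$. We use the same symbols for spaces of scalar and of symmetric matrix fields. Fourier multipliers and uniformly bounded functions act on $\cH$ term by term. In particular, $gG=(g^\ve G^\ve)$ for $g\in\cA$, and $AG=(A^\ve G^\ve)$.

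A sequence is \emph{regular} if it is supported in a fixed compact subset of $Q$ and is bounded in $L^r$ for each $r<\infty$. We define closed subspaces of $\cH$:
\begin{itemize}
\item $\cE$ is the closure of the regular sequences;
\item $\cW$ is the closure of the sequences with $\partial_tG^\ve$ bounded in $L^2(\R;H^{-1}(\R^3))$;
\item $\cW_0=\{G\in\cW:\bar G=0\}$ and $\cZ=\cE\cap\cW_0$;
\item $\cV$ is the closure of $\{e(\varphi):\varphi\text{ is a test sequence}\}$.
\end{itemize}
All are invariant under multiplication by functions in $C_0^\infty(Q)$. By H\"older's inequality, for functions $h_j^\ve$ bounded uniformly in $j$ and $\ve$,
\begin{equation}\label{eq:equi}
G\in\cE,\quad\lim_{j\to\infty}\lim_{\ve\to0}\|h_j^\ve\|_{L^2(Q)}=0\quad\Longrightarrow\quad\|h_jG\|\to0 .
\end{equation}
In particular, each $G\in\cE$ is a limit of sequences $\psi G$ with $\psi\in C^\infty_0(Q)$.

The frequencies dual to $(t,x)$ are $(\tau,\xi)$. By a \emph{Riesz multiplier} we mean a Fourier multiplier $M$ in $x$ whose symbol is real, even, homogeneous of degree zero and smooth for $\xi\neq0$. Let $\cP$ be the orthogonal projection of symmetric fields in $L^2(\R^3)$ onto the closure of $\{e(z):z\in H^1(\R^3)^3\}$. It is a matrix of Riesz multipliers. We have $\cP G=e(\cN G)$, where the symbol of $\cN$ is homogeneous of degree $-1$. Since $\cP(hI)=\nabla^2\Delta^{-1}h$,
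\begin{equation}\label{eq:trace}
\tr\cP(hI)=h .
\end{equation}

Take an even $\chi\in C_0^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Let $\Theta_n$ be the multiplier with symbol
$$\chi\Big(\frac{\tau}{n\sqrt{1+|\xi|^2}}\Big)\big(1-\chi(|\xi|)\big).$$
By Mikhlin's theorem, $\Theta_n$ is bounded on $L^r(\R^4)$ for $1<r<\infty$, and $\cN\Theta_n$ maps $L^r(\R^4)$ into $W^{1,r}(\R^4)$. A dilation in $t$ shows that the norm of $\Theta_n$ does not depend on $n$. Hence, if $G$ is regular, $\bar G=0$ and $\zeta\in C_0^\infty(Q)$, the compact Sobolev embedding shows that
\begin{equation}\label{eq:test}
\varphi=\zeta\,\cN\Theta_nG\ \text{ is a test sequence, and }\ e(\varphi)-\zeta\,\cP\Theta_nG\to0\ \text{ uniformly.}
\end{equation}

\begin{lemma}\label{l:Z}
Let $G\in\cZ$. Then
\begin{itemize}
\item[(i)] $G^\ve\to0$ in $L^2(\R;H^{-1}(\R^3))$, and $\|\Theta_nG-G\|\to0$ as $n\to\infty$;
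\item[(ii)] $MG\in\cZ$ for every Riesz multiplier $M$;
\item[(iii)] $\cP G\in\cV$, if $G$ is matrix valued.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $G$ is supported in a fixed compact subset of $Q$. Let $\zeta\in C_0^\infty(Q)$, $0\le\zeta\le1$, be equal to one near this set.

(i) If $\partial_tH^\ve$ is bounded in $L^2(\R;H^{-1})$, the part of $\widehat{H^\ve}$ in $\{|\tau|\ge n\sqrt{1+|\xi|^2}\}$ has norm $O(1/n)$. Since $G\in\cW$, the corresponding part of $G$ tends to zero in $\cH$ as $n\to\infty$. Since $G$ has compact support and $\bar G=0$, the Fourier transforms $\widehat{G^\ve}$ tend to zero locally uniformly. Hence, for each $R$, the part of $G$ with $|\xi|\le R$ is zero in $\cH$. Both assertions follow.

(ii) Clearly $MG\in\cW_0$. The commutator $[M,\zeta(t,\cdot)]$ is bounded from $H^{-1}(\R^3)$ to $L^2(\R^3)$, uniformly in $t$. So (i) gives $MG=\zeta MG$ in $\cH$. The operator $\zeta M$ preserves regular sequences, and therefore $MG\in\cE$.

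(iii) Let $G'$ be regular with $\|G-G'\|\le\eta$. Its weak limit is a regular sequence of norm at most $\eta$. Subtracting it, we may assume $\bar G'=0$ and $\|G-G'\|\le2\eta$. By \eqref{eq:test}, $\zeta\cP\Theta_nG'\in\cV$. Since $\cP G=\zeta\cP G$, we have
$$\|\zeta\cP\Theta_nG'-\cP G\|\le2\eta+\|\Theta_nG-G\|.$$
Let $n\to\infty$ and $\eta\to0$.
\end{proof}

\section{Decorrelation of the density and the viscosity}\label{s:decor}

The space $\cZ$ is in general not invariant under multiplication by $A$. We therefore introduce
$$\cS=\{G\in\cH:\ gG\in\cZ\ \text{ for all }g\in\cA\}.$$
This is a closed subspace of $\cZ$, invariant under $\cA$. By {\bf A2} and \eqref{eq:equi} it is invariant under $A$. We show that it is also invariant under $\cP$, and that it contains the fluctuations of the density.

For a kernel $K$ on $\R^3$ we put $K_r=r^{-3}K(\cdot/r)$, and $*$ denotes convolution in the space variable. The algebra $\cA$ is invariant under convolution with integrable kernels, in space or in space and time, and these convolutions commute with the mean value. If $\int K=1$, then {\bf A3} gives
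\begin{equation}\label{eq:erg}
\big\langle|K_R*g-\mean g|^2\big\rangle=\iint K(y)K(y')\,c_g\big(0,R(y-y')\big)\,dy\,dy'\to0\qquad\text{as }R\to\infty .
\end{equation}

We call $g\in\cA$ \emph{elementary} if its Fourier transform is supported in $\{|\tau|\le L,\ L^{-1}\le|\xi|\le L\}$ for some $L\ge1$. Such a function has mean zero. Derivatives, and multipliers that are smooth for $\xi\ne0$, act on it as convolutions with Schwartz kernels, and so give elementary functions again.

Let $g\in\cA$. Take a Schwartz kernel with $\widehat K=1$ near zero, and mollify $g-K_j*g$ at scale $1/j$ by a space-time kernel with compactly supported Fourier transform. By \eqref{eq:erg} and uniform continuity, this gives uniformly bounded elementary functions $g_j$ with
\begin{equation}\label{eq:dense}
\big\langle|g-\mean g-g_j|^2\big\rangle\to0 .
\end{equation}

Fix an even Schwartz function $\kappa\ge0$ on $\R^3$ with $\int\kappa=1$ and with $\widehat\kappa$ supported in the unit ball.

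\begin{lemma}\label{l:crit}
Let $G\in\cZ$. Suppose that, for every elementary $g$, the distance from $\kappa_{R\ve}*(gG)$ to $\cW_0$ tends to zero as $R\to\infty$. Then $G\in\cS$.
\end{lemma}

\begin{proof}
Let $g$ be elementary. If $\partial_tH^\ve$ is bounded in $L^2(\R;H^{-1})$, then
$$\partial_t(g^\ve H^\ve)=\dv a^\ve+\ve^{-1}a_0^\ve$$
with $a^\ve,a_0^\ve$ bounded in $L^2$. Since $\ve^{-1}|1-\widehat\kappa(R\ve\xi)|\le CR|\xi|$, the sequence $gH-\kappa_{R\ve}*(gH)$ lies in $\cW$. Its weak limit is zero. By density, $gG-\kappa_{R\ve}*(gG)\in\cW_0$ for each $R$. The hypothesis now gives $gG\in\cW_0$, and so $gG\in\cZ$. For general $g\in\cA$ use \eqref{eq:dense} and \eqref{eq:equi}.
\end{proof}

\begin{lemma}\label{l:inv}
The space $\cS$ is invariant under every Riesz multiplier $M$, and hence under $\cP$.
\end{lemma}

\begin{proof}
Let $G\in\cS$. Then $MG\in\cZ$ by Lemma~\ref{l:Z}. Let $g$ be elementary, with constant $L$, and let $R\ge2L$.

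Suppose that $h\in L^2(\R^4)$ has spatial frequencies $|\xi|\le1/(R\ve)$. Then those of $g^\ve h$ satisfy $1/(2L)\le\ve|\xi|\le2L$. Hence $M(g^\ve h)=K_\ve*(g^\ve h)$, where the real Schwartz kernel $K$ depends only on $M$ and $L$. With $\tilde g=K*g\in\cA$ we have
$$M(g^\ve h)-\tilde g^\ve h=\int K(y)\,g^\ve(t,x-\ve y)\big(h(t,x-\ve y)-h(t,x)\big)\,dy .$$
The $L^2$ norm of the right-hand side is at most $C\ve\|\nabla h\|_{L^2}\le CR^{-1}\|h\|_{L^2}$. Since $M$ is self-adjoint, duality gives
$$\big\|\kappa_{R\ve}*(gMG)-\kappa_{R\ve}*(\tilde gG)\big\|\le CR^{-1}\|G\| .$$
Now $\tilde gG\in\cW_0$, and therefore $\kappa_{R\ve}*(\tilde gG)\in\cW_0$. Lemma~\ref{l:crit} applies to $MG$.
\end{proof}

From now on we assume that the limit $(\rho,u)$ satisfies
\begin{equation}\label{eq:N}
u(t,x)\ \text{ is non-resonant for a.e. }(t,x)\in Q\text{ with }\rho(t,x)>0 .\tag{N}
\end{equation}
In case (a) of Remark~\ref{rem:random} this holds automatically. The proof of the next lemma adapts a familiar argument from ergodic theory: one pattern cannot be correlated with many almost orthogonal functions.

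\begin{lemma}\label{l:decor}
Let $b\in C^1[0,\infty)$ satisfy $b(0)=0$ and be constant for large arguments. Then $\mathbf 1_Q\,(b(\rho^\ve)-\bar b)\in\cS$.
\end{lemma}

\begin{proof}
Let $\psi\in C_0^\infty(Q)$ and $B^\ve=\psi\,b(\rho^\ve)$. It suffices to show that $B-\bar B\in\cS$. By \eqref{eq:ren},
\begin{equation}\label{eq:B}
\partial_tB^\ve+\dv(B^\ve u^\ve)=a^\ve,\qquad a^\ve\text{ bounded in }L^2(\R^4).
\end{equation}
Thus $B\in\cW$ and $B-\bar B\in\cZ$. Since $|b(\lambda)|\le C\min\{1,\lambda\}$, relation \eqref{eq:strongu} with $v=u$ gives
\begin{equation}\label{eq:Bu}
B^\ve(u^\ve-u)\to0\quad\text{in }L^2(\R^4).
\end{equation}

Let $g$ be elementary, with constant $L$, and let $R>L$ be an integer. Then $\kappa_R*g=0$. As $\bar B$ is a fixed function, it follows that $\kappa_{R\ve}*(g^\ve\bar B)\to0$ in $L^2$. By Lemma~\ref{l:crit} it remains to prove that
$$m_R^\ve=\kappa_{R\ve}*(g^\ve B^\ve)\qquad\text{satisfies}\qquad\|m_R\|\to0\ \text{ as }R\to\infty .$$
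Let $\mu_R$ be the weak-$*$ limit of $|m_R^\ve|^2$. From $|m_R^\ve|^2\le C\kappa_{R\ve}*|B^\ve|$ we obtain
\begin{equation}\label{eq:mu}
\|m_R\|^2=\int_Q\mu_R,\qquad 0\le\mu_R\le C\min\{1,\rho\}.
\end{equation}

\emph{Step 1: transport over times of order $\ve$.} Take a real Schwartz kernel with $\widehat K=1$ for $|\xi|\le L+1$, and put $H^\ve=K_\ve*B^\ve$. These functions are uniformly bounded. Comparison of Fourier supports shows that $m_R^\ve=\kappa_{R\ve}*(g^\ve H^\ve)$. For a constant vector $v$, equation \eqref{eq:B} gives
$$\ve(\partial_t+v\cdot\nabla)H^\ve=-\sum_{i=1}^3(\partial_iK)_\ve*\big(B^\ve(u^\ve_i-v_i)\big)+\ve K_\ve*a^\ve .$$
By \eqref{eq:Bu}, the modulus of the right-hand side is dominated by a sequence converging in $L^2$ to $C\mathbf 1_Q|u-v|$. We integrate along lines with direction $(1,v)$. For $N\in\mathbb N$ and $j=1,\dots,N$ this yields
\begin{equation}\label{eq:shift}
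|H^\ve(t+\ve j,x+\ve jv)-H^\ve(t,x)|\le r^\ve(t,x),\qquad r^\ve\to CN\mathbf 1_Q|u-v|\ \text{ in }L^2 .
\end{equation}
Here and below $C$ does not depend on $R$, $N$ or $v$.

\emph{Step 2: almost orthogonality.} Put $g_j(s,y)=g(s+j,y+jv)$. By \eqref{eq:shift},
$$|m_R^\ve(t+\ve j,x+\ve jv)|^2\le2|\kappa_{R\ve}*(g_j^\ve H^\ve)|^2(t,x)+C|\kappa_{R\ve}*r^\ve|^2(t,x).$$
In a Hilbert space, $\sum_j(g_j,H)^2$ is at most $(H,H)$ times the largest eigenvalue of the Gram matrix of the $g_j$. We apply this with the probability measure $\kappa_{R\ve}(x-x')\,dx'$ and obtain
$$\sum_{j=1}^N|\kappa_{R\ve}*(g_j^\ve H^\ve)|^2\le C\Big(\sum_{i,j=1}^N\big|\big(\kappa_R*(g_ig_j)\big)^\ve\big|^2\Big)^{1/2}.$$
Translations by $O(\ve)$ do not change weak limits. Averaging over $j$ and using {\bf A2} and the concavity of the square root, we find
$$\mu_R\le\frac CN\Big(\sum_{i,j=1}^N\big\langle|\kappa_R*(g_ig_j)|^2\big\rangle\Big)^{1/2}+CN^2|u-v|^2 .$$
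Outside one null subset of $Q$ this holds for all $R$, $N$ and $v\in\mathbb Q^3$.

Let $R\to\infty$ and use \eqref{eq:erg}. Then let $v\to u(t,x)$ and use the continuity of $c_g$. This gives
$$\limsup_{R\to\infty}\mu_R\le C\Big(\frac1{N^2}\sum_{i,j=1}^Nc_g\big(i-j,(i-j)u\big)^2\Big)^{1/2}\quad\text{a.e.\ in }Q .$$
The function $c_g$ is even and bounded. By \eqref{eq:N}, the right-hand side tends to zero as $N\to\infty$ at a.e.\ point where $\rho>0$. Now \eqref{eq:mu} and dominated convergence give $\|m_R\|\to0$.
\end{proof}

\section{Strong convergence of $\rho^\ve$}\label{s:strong}

Let $h\in C^1[0,\infty)$ be concave, with $h(s)=s$ for $s\le1$ and $h$ constant for $s\ge2$. Put $p_k=k\,h(p/k)$. The functions $p_k$, $p-p_k$ and, for $l\ge k$, $p_l-p_k$ are nondecreasing. We define elements of $\cH$ by
$$\pi_k=\mathbf 1_Q\big(p_k(\rho^\ve)-\bar p_k\big),\qquad D=\mathbf 1_Q\,e(u^\ve).$$
By Lemma~\ref{l:decor}, $\pi_k\in\cS$. The pressure is not known to be bounded in $L^2$, but its fluctuation defines an element of $\cH$.

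\begin{lemma}\label{l:var}
We have $\Var(p)\in L^1(Q)$. The sequence $\pi_k$ converges in $\cH$ to some $\pi\in\cS$, and
\begin{equation}\label{eq:micro}
(AD,G)=(\pi,\tr G)\qquad\text{for all }G\in\cV .
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi,\zeta\in C_0^\infty(Q)$ take values in $[0,1]$, with $\zeta=1$ on the support of $\psi$. We use the test sequence \eqref{eq:test} with $G=\psi\pi_kI$ in Lemma~\ref{l:equil}. By \eqref{eq:trace},
$$\lim_{\ve\to0}\int_Qp(\rho^\ve)\,\zeta\,\Theta_n(\psi\pi_k^\ve)=(AD,\zeta\cP\Theta_nG)\le C\|\pi_k\|,$$
with $C$ independent of $n$, $k$ and $\psi$.

As $n\to\infty$, $\Theta_n(\psi\pi_k)\to\psi\pi_k$ in $\cH$ by Lemma~\ref{l:Z}, and these sequences stay bounded in every $L^r$. By interpolation and the $L^q$ bound for the pressure we may pass to the limit. Two nondecreasing functions have nonnegative covariance, so
$$\int_Q\psi\Var(p_k)\le\int_Q\psi\Cov(p,p_k)\le C\|\pi_k\| .$$
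Since $\|\pi_k\|^2=\int_Q\Var(p_k)$, letting $\psi\uparrow1$ gives $\|\pi_k\|\le C$. By Fatou's lemma, $\Var(p)\in L^1(Q)$.

For $l\ge k$ we have $\Cov(p_l-p_k,p_k)\ge0$, and hence $\|\pi_l-\pi_k\|^2\le\|\pi_l\|^2-\|\pi_k\|^2$. Thus the bounded sequence $\|\pi_k\|$ is nondecreasing, and $\pi_k$ is a Cauchy sequence.

Finally, let $\varphi$ be a test sequence. For $1<s<q$ we have $(p-p_k)(\rho^\ve)\to0$ in $L^s_{\rm loc}(Q)$ as $k\to\infty$, uniformly in $\ve$. Also $\dv\varphi^\ve\rightharpoonup0$. Lemma~\ref{l:equil} therefore gives
$$(AD,e(\varphi))=\lim_{k\to\infty}(\pi_k,\dv\varphi)=(\pi,\dv\varphi),$$
and \eqref{eq:micro} follows by density.
\end{proof}

Let $d_k$ be the weak limit of $\pi_k^\ve\dv u^\ve$ in $L^2(Q)$. Since $\|d_l-d_k\|_{L^1(Q)}\le C\|\pi_l-\pi_k\|$, the functions $d_k$ converge in $L^1(Q)$ to some $d$. The next lemma takes the place of the effective viscous flux identity.

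\begin{lemma}\label{l:sign}
We have $d\ge0$ a.e.\ in $Q$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{l:inv} and~\ref{l:Z}, $\cP\cS$ is a closed subspace of $\cS\cap\cV$. The Lax--Milgram theorem gives $F\in\cP\cS$ such that
$$\Sigma=AF-\pi I$$
is orthogonal to $\cP\cS$. Since $\cS$ is invariant under $A$ and contains $\pi$, we have $\Sigma\in\cS$. Therefore $\|\cP\Sigma\|^2=(\Sigma,\cP\Sigma)=0$. It follows that
\begin{equation}\label{eq:Sigma}
(\Sigma,e(z))=0\quad\text{for every sequence }z\text{ bounded in }L^2(\R;H^1(\R^3))^3 .
\end{equation}
No regularity of $z$ in time is needed here.

Let $0\le\psi\in C_0^\infty(Q)$ and take $z=\psi u^\ve$. The term containing $u^\ve\otimes\nabla\psi$ vanishes by Lemma~\ref{l:Z}(i), so $(\Sigma,\psi D)=0$. Moreover, $\psi F\in\cV$, and \eqref{eq:Sigma} gives $(\Sigma,\psi F)=0$. These two relations and \eqref{eq:micro} yield
$$\int_Q\psi\,d=(\pi,\psi\tr D)=(AD,\psi F)=(\pi,\psi\tr F)=(AF,\psi F)\ge0 .$$
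This proves the lemma.
\end{proof}

\begin{lemma}\label{l:strong}
The pair $(\rho,u)$ satisfies Definition~\ref{def:weak}(ii) with initial density $\rho_0$. Moreover, $\rho^\ve\to\rho$ in $L^1(Q)$ and $\pi=0$.
\end{lemma}

\begin{proof}
For $t<0$ we put $\rho^\ve=\rho_0^\ve$ and $u^\ve=0$. Then \eqref{eq:ren} holds on $(-1,T)\times\R^3$.

We use the following theorem of Feireisl \cite{F01}, see \cite[Lemma~3.8]{FN}. Let $(\rho^\ve,u^\ve)$ be renormalized solutions of the continuity equation on a bounded cylinder, with $\rho^\ve\rightharpoonup\rho$ in $L^1$ and $u^\ve\rightharpoonup u$ in $L^2_tH^1_x$. Let $\mathcal T_k$ be the usual $1$-Lipschitz truncations at height $k$. If
$$\sup_{k\ge1}\,\limsup_{\ve\to0}\|\mathcal T_k(\rho^\ve)-\mathcal T_k(\rho)\|_{L^s}<\infty\qquad\text{for some }s>2,$$
then $(\rho,u)$ is a renormalized solution. Here the condition holds with $s=2\gamma$, because
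$$\int|\lambda-\rho|^{2\gamma}d\nu(\lambda)\le\iint|\lambda-\lambda'|^{2\gamma}d\nu\,d\nu\le\iint|p(\lambda)-p(\lambda')|^2d\nu\,d\nu=2\Var(p).$$
Together with the continuity equation, which follows from \eqref{eq:conv}, this proves the first assertion.

Next, let $\delta=\bar p-p(\rho)\ge0$. Where $\bar p>0$ we have
$$\lambda\ge\bar p^{\,1/\gamma}\Big(1-\frac{(\bar p-p(\lambda))_+}{\bar p}\Big).$$
Integration with respect to $\nu$ and Bernoulli's inequality give $\delta\le\gamma\Var(p)^{1/2}$. Hence $\delta\in L^2(Q)$.

Put $P_k(\lambda)=\lambda\int_0^\lambda p_k(s)s^{-2}ds$. This function is admissible in \eqref{eq:ren} and satisfies $\lambda P_k'-P_k=p_k$. Both $P_k$ and $P-P_k$ are convex. Since $P_k(\lambda)\le C_k\lambda$, relation \eqref{eq:strongu} gives $P_k(\rho^\ve)u^\ve\rightharpoonup\bar P_ku$. We pass to the limit in \eqref{eq:ren} and subtract the equation for $P_k(\rho)$. For $\delta_k=\bar P_k-P_k(\rho)$, which vanishes for $t<0$, we obtain
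$$\partial_t\delta_k+\dv(\delta_ku)+\big(\bar p_k-p_k(\rho)\big)\dv u=-d_k .$$
We have $0\le\delta_k\le\delta/(\gamma-1)$ and
$$|\bar p_k-p_k(\rho)|\le\int|p(\lambda)-p(\rho)|\,d\nu\le\Var(p)^{1/2}+\delta .$$
Both majorants belong to $L^2(Q)$. Letting $k\to\infty$, we arrive at
$$\partial_t\delta+\dv(\delta u)=-(\gamma-1)(\delta\dv u+d)\qquad\text{on }(-1,T)\times\R^3 .$$

We conclude as in \cite{BB20}. Since $\delta$ and $\nabla u$ are square integrable and the right-hand side is integrable, the commutator lemma of DiPerna and Lions \cite{DL} permits renormalization by any $C^1$ function with bounded derivative. For $\eta>0$ take $\beta(\delta)=(\delta+\eta)^{1/\gamma}-\eta^{1/\gamma}$, which satisfies $|\beta-\gamma\delta\beta'|\le\eta^{1/\gamma}$. By Lemma~\ref{l:sign},
$$\partial_t\beta(\delta)+\dv(\beta(\delta)u)=(\beta-\gamma\delta\beta')\dv u-(\gamma-1)\beta'd\le\eta^{1/\gamma}|\dv u| .$$
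Hence $\int_\Omega\beta(\delta(t))\le\eta^{1/\gamma}\|\dv u\|_{L^1(Q)}$ for a.e.\ $t$. Letting $\eta\to0$ gives $\delta=0$. As $p$ is strictly convex, $\nu_{t,x}$ is a Dirac mass for a.e.\ $(t,x)$. This proves the remaining assertions.
\end{proof}

\section{Derivation of the macroscopic equations}\label{s:macro}

We first define the effective viscosity. Let $B^2$ be the Hilbert space obtained by completing $\cA$ with respect to the seminorm $\mean{g^2}^{1/2}$. The map $g\mapsto\mathbf 1_Qg^\ve$ extends to an embedding of $B^2$ into $\cH$, which multiplies norms by $|Q|^{1/2}$. By {\bf A1} and {\bf A2}, multiplication by $A$ preserves this subspace and is bounded and coercive on it.

Let $B^2_{\rm pot}$ be the closure in $B^2$ of the fields $e_y(w)$, where $w$ has elementary components. For a symmetric matrix $E$, let $F_E\in B^2_{\rm pot}$ be the unique solution of the cell problem
\begin{equation}\label{eq:cell}
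\mean{A(E+F_E):G}=0\qquad\text{for all }G\in B^2_{\rm pot}.
\end{equation}
We put $J_E=A(E+F_E)$ and $\Ah E=\mean{J_E}$. Then $\Ah$ is symmetric and
\begin{equation}\label{eq:Ahom}
\Ah E:E=\inf_w\big\langle A(E+e_y(w)):(E+e_y(w))\big\rangle .
\end{equation}
In particular, $\Ah$ satisfies the bounds in {\bf A1}. It is the homogenized tensor of linear elasticity, with time as a parameter. For the random fields of Remark~\ref{rem:random} it is deterministic, see the Appendix.

\begin{theorem}\label{th:main}
Assume {\bf A1}--{\bf A4}. Let $(\rho^\ve,u^\ve)$ be finite energy weak solutions of \eqref{eq:NS}, and let $(\rho,u)$ be the limit of a subsequence as in Lemma~\ref{l:apriori}. If \eqref{eq:N} holds, then along this subsequence
$$\rho^\ve\to\rho\ \text{ and }\ \rho^\ve u^\ve\to\rho u\ \text{ strongly in }L^1(Q),\qquad A^\ve e(u^\ve)\rightharpoonup\Ah e(u)\ \text{ in }L^2(Q).$$
The pair $(\rho,u)$ is a finite energy weak solution of
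\begin{equation}\label{eq:hom}
\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla p(\rho)=\dv\big(\Ah e(u)\big)+\rho f
\end{aligned}
\end{equation}
with data $(\rho_0,v_0)$.

In particular, for the random fields of Remark~\ref{rem:random} there is a set of full probability, independent of the data and of the solutions, on which the following holds. In case (a) the conclusions are valid for every limit $(\rho,u)$. In case (b) they are valid for every limit such that $\{\rho>0,\ u=0\}$ has measure zero.
\end{theorem}

\begin{proof}
The convergence of $\rho^\ve$ is Lemma~\ref{l:strong}. With Lemma~\ref{l:apriori} it gives $\rho^\ve u^\ve\to\rho u$ in $L^1(Q)$ and $p(\rho^\ve)\to p(\rho)$ in $L^1((0,T)\times\Omega')$. We can therefore pass to the limit in the momentum equation, with viscous stress $S$. It remains to identify $S$ and to prove the energy inequality.

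We first show that
\begin{equation}\label{eq:flux}
(D,\psi J_E)=\int_Q\psi\,\Ah E:e(u)\qquad\text{for all }\psi\in C_0^\infty(Q).
\end{equation}
By \eqref{eq:dense}, $J_E-\Ah E$ is the limit in $B^2$ of elementary fields $J_n$. Let $\cP$ act in the variable $y$. Then $\cP J_n=e_y(\cN J_n)$ belongs to $B^2_{\rm pot}$. The field $J_n-\cP J_n$ is divergence free in $y$, and hence orthogonal to $B^2_{\rm pot}$. So $\cP J_n$ is the orthogonal projection of $J_n$ onto $B^2_{\rm pot}$, and it tends to zero by \eqref{eq:cell}. Thus $J_E-\Ah E$ is a limit of divergence free elementary fields $J$. For such a field,
$$\int_Q\psi J^\ve:e(u^\ve)=-\int_QJ^\ve:(u^\ve\otimes\nabla\psi)=O(\ve).$$
The last step uses one more integration by parts, since each entry of $J^\ve$ has the form $\ve\dv w^\ve$ with $w$ elementary. This proves \eqref{eq:flux}.

If $w$ is elementary, then $\ve\psi w^\ve$ is a test sequence, and its symmetric gradient equals $\psi\,e_y(w)$ in $\cH$. Hence $\psi F_E\in\cV$. Since $\pi=0$, relation \eqref{eq:micro} gives $(AD,\psi F_E)=0$. Therefore
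$$\int_Q\psi\,S:E=\big(AD,\psi(E+F_E)\big)=(D,\psi J_E)=\int_Q\psi\,\Ah e(u):E ,$$
that is, $S=\Ah e(u)$.

For $\psi\ge0$ we expand the inequality $\big(\psi A(D-E-F_E),D-E-F_E\big)\ge0$. By \eqref{eq:flux} and \eqref{eq:cell},
$$(\psi AD,D)\ge\int_Q\psi\big(2\Ah E:e(u)-\Ah E:E\big).$$
So the limit of the measures $A^\ve e(u^\ve):e(u^\ve)\,dx\,dt$ on $Q$ dominates $2\Ah E:e(u)-\Ah E:E$ for every $E$. Taking the supremum over a countable dense set of matrices, we see that it dominates $\Ah e(u):e(u)$.

Now multiply \eqref{eq:energy} by a nonnegative function in $C_0^\infty(0,T)$ and integrate. The kinetic energy converges by \eqref{eq:conv}, and the potential energy is lower semicontinuous. The right-hand side converges by {\bf A4} and the strong convergence of $\rho^\ve u^\ve$. This gives the energy inequality for \eqref{eq:hom}. The last assertions follow from Remark~\ref{rem:random}.
\end{proof}

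\section{Periodic viscosity. Failure of homogenization}\label{s:periodic}

A periodic medium is ergodic but not mixing, and fluid particles may stay correlated with it. The next example shows that ergodicity does not suffice in Theorem~\ref{th:main}.

\begin{theorem}\label{th:periodic}
Let $\Omega$ be the unit cube with periodic conditions, and let $A(y)E=2E+\lambda(y_3)(\tr E)I$, where $\lambda\ge0$ is smooth, $1$-periodic and not constant. There are $T>0$ and smooth solutions of \eqref{eq:NS}, for $1/\ve\in\mathbb N$, with the following properties. The initial density is $\rho_0^\ve=1$, the sequences $f^\ve$ and $u^\ve$ converge uniformly, and the limit velocity vanishes nowhere. Nevertheless, $\rho^\ve$ does not converge strongly, and the limit does not satisfy \eqref{eq:hom}.
\end{theorem}

\begin{proof}
All functions below depend on $(t,x_1,y)$ and are evaluated at $y=x_3/\ve$. Brackets denote the mean in $y$. Put $a=2+\lambda$, $a_*=\mean{1/a}^{-1}$ and $U=\sin2\pi x_1$. On the two-dimensional torus consider
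\begin{equation}\label{eq:two}
\begin{gathered}
\partial_tr+\partial_1(rU)+\partial_y(rW)=0,\qquad r(0)=1,\\
\partial_yW=\frac{\sigma_*+r^\gamma}a-U',\qquad\mean W=0,\qquad\sigma_*=a_*\big(U'-\mean{r^\gamma/a}\big).
\end{gathered}
\end{equation}
The choice of $\sigma_*$ makes $W$ periodic. Both $W$ and $\partial_yW$ have the same Sobolev regularity as $r$. The usual $H^s$ estimates for transport equations therefore give a smooth positive solution on some interval $[0,T]$. Put $\rho=\mean r$ and $f_1=UU'-\rho^{-1}\partial_1\sigma_*$. Let $U_2$ be the periodic solution with mean zero of
$$\partial_y^2U_2=(r/\rho-1)\,\partial_1\sigma_*+\partial_1\partial_yW .$$

Define $u^\ve=(U+\ve^2U_2,\,1,\,\ve W)$. Let $\rho^\ve$ be obtained from the first line of \eqref{eq:two} with the same $W$ and with $U$ replaced by $U+\ve^2U_2$. Then the continuity equation holds exactly, and $\rho^\ve=r+O(\ve^2)$. The total stress $\sigma=A^\ve e(u^\ve)-p(\rho^\ve)I$ satisfies $\sigma_{12}=\sigma_{23}=0$ and
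$$\sigma_{11}=\sigma_*-2\partial_yW+O(\ve^2),\qquad\sigma_{33}=\sigma_*-2U'+O(\ve^2),\qquad\sigma_{13}=\ve(\partial_yU_2+\partial_1W).$$
The remainders are $O(\ve^2)$ together with their derivatives in $(t,x_1,y)$. The leading term of $\sigma_{33}$ does not depend on $y$. We define $f^\ve$ by the momentum equation, and the choice of $U_2$ then gives $f^\ve=(f_1,0,0)+O(\ve)$ uniformly. Also $u^\ve\to u=(U,1,0)$ uniformly and $\rho^\ve\rightharpoonup\rho$.

Put $\theta=a_*/a$, so that $\mean\theta=1$ and $\mean{\theta^2}>1$. At $t=0$ we have $\partial_yW=(\theta-1)U'$, and hence $r=1-t\,\theta U'+O(t^2)$. Thus $r$ depends on $y$, and $\rho^\ve$ does not converge strongly.

The cell problem for $E=e_1\otimes e_1$ has the solution $F_E=(\theta-1)\,e_3\otimes e_3$, which gives $\Ah_{1111}=a_*$. If $(\rho,u)$ satisfied \eqref{eq:hom}, then by the definition of $f_1$ the function
$$\sigma_*-(a_*U'-\rho^\gamma)=\rho^\gamma-\mean{\theta r^\gamma}=\gamma t\,(\mean{\theta^2}-1)\,U'+O(t^2)$$
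would not depend on $x_1$. This is false for small $t>0$.
\end{proof}

\section{Appendix}

Here we verify the assertions about random fields made in Remark~\ref{rem:random} and Section~\ref{s:macro}.

\begin{lemma}
In cases (a) and (b) of Remark~\ref{rem:random}, almost every realization satisfies {\bf A2} and {\bf A3}, the velocities named there are non-resonant, and $\Ah$ is deterministic.
\end{lemma}

\begin{proof}
Let $A_j$ be the mollification of $A$ in $\R^4$ at scale $1/j$. By stationarity and Fubini's theorem, $\mathbb E|A-A_j|^2\to0$. Let $\mathcal D$ be the countable set of polynomials with rational coefficients in the entries of $A_j(\cdot+z)$, where $j\in\mathbb N$ and $z\in\mathbb Q^4$. Each element of $\mathcal D$ is a stationary field, bounded and Lipschitz continuous uniformly in $\omega$.

A mixing action is ergodic. By the ergodic theorem \cite[Chapter~7]{JKO}, almost surely $g^\ve\rightharpoonup\mathbb Eg$ for all $g\in\mathcal D$ and for $g=|A-A_j|^2$. For such a realization let $\cA$ be the uniform closure of $\mathcal D$. It is invariant under rational translations, and hence, by uniform continuity, under all translations. This gives {\bf A2}.

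For $g\in\mathcal D$ we have $c_g(z)=\Cov(g(z),g(0))$, first for rational $z$ and then for all $z$ by continuity. Thus $c_g(s,y)\to0$ as $|s|+|y|\to\infty$ in case (a). In case (b), $c_g$ does not depend on $s$ and tends to zero as $|y|\to\infty$. These properties pass to uniform limits of $g$. This proves {\bf A3} and the statements on non-resonant velocities.

The infimum in \eqref{eq:Ahom} may be restricted to fields $w$ whose components are convolutions of elements of $\mathcal D$ with a fixed countable family of Schwartz kernels. For these fields the mean value equals the expectation almost surely. Hence $\Ah$ is deterministic.
\end{proof}

\end{document}
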